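# Perfect Coulomb drag at finite interaction and for all times in synthetic rank-2 electric fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two-component lattice bosons in a rank-2 electric field indicate that Coulomb drag becomes perfect as the interaction tends to infinity. We prove that a finite interaction suffices. Above an explicit threshold, the mismatch between the two centers of mass is bounded at all times by the absorbed work, with an asymptotically optimal coefficient. Under a constant bias, the drag ratio of a macroscopic displacement therefore differs from −1 by at most the bias divided by a pair-breaking energy. On a torus, at stronger but still finite interaction, the long-time total current is at most linear in the excitation energy, up to logarithms. The results hold in every dimension, for arbitrary driving and without an occupation cutoff. Thermal corrections are exponentially small.

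---

When the particles of one layer bind to the holes of another, a current in the first layer forces an opposite current in the second. This perfect Coulomb drag has been observed in electronic bilayers [1,2]. Two-component lattice bosons at unit filling bind in the same way, with spin in the role of the layer index. Their particle-hole pairs, or dipoles, can form a counterflow superfluid [3,4].

Zhang, Xu, Zhou and Zhang [5] interpreted a spin-dependent force on such atoms as a rank-2 electric field. Simulating a 40-site chain, they found that the two centers of mass become locked as the interaction grows. They also found that a field pulse starts a dipolar Josephson current. Related Monte Carlo studies report saturated drag in equilibrium [6].

These calculations leave open what happens at a fixed interaction in a large system after a long time. The field supplies an extensive energy, enough to break many dipoles, and the spin sector may be gapless. Prethermalization theorems [7] assume bounded local interactions and cover a long but finite time. Aizenman et al. [8] proved insulating behavior for hard-core bosons in a staggered potential. Grover [9] recently proved a charge gap, activated charge fluctuations and insensitivity to flux for the Fermi-Hubbard model. Both works concern equilibrium and have at most one charge defect per site.

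Here we treat the driven Bose-Hubbard model at arbitrary times. The main results are Eq. (11), for the centers of mass in an open box, and Eq. (13), for the current on a torus. Both follow from one estimate on the world lines of holes and excess atoms. The estimate survives a large class of nonlocal perturbations of the Hamiltonian, and this is what allows it to constrain states far from equilibrium.

We consider a box or torus of even side $L\ge4$ in $d$ dimensions, with $V=L^d$, $z=2d$ and $\hbar=k_B=1$. The undriven Hamiltonian is

$$H_0=K+U_B-\mu N+hN_\downarrow, \tag{1}$$

where

$$K=-t_1\sum_{\langle xy\rangle,\sigma}(b^\dagger_{x\sigma}b_{y\sigma}+\mathrm{h.c.}),\qquad U_B=\frac U2\sum_{x,\sigma}n_{x\sigma}(n_{x\sigma}-1)+U_{\uparrow\downarrow}\sum_xn_{x\uparrow}n_{x\downarrow}.$$

Write $n_x=n_{x\uparrow}+n_{x\downarrow}$ and $u=\min(U,U_{\uparrow\downarrow})$. The last two terms of Eq. (1) are conserved and only select a reference ensemble. We take $\mu=(u-zt_1)/2$ and any $h\ge0$. Our assumption is

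$$E_b\equiv u-(3+2\sqrt2)\,zt_1>0. \tag{2}$$

This threshold equals the tip of the mean-field Mott lobe of a single component [10]. Choose $\delta,\eta>0$ and a temperature $T=1/\beta\ge0$ such that $v\equiv\delta+\eta+T\ln2<E_b/2$, and define

$$q=zt_1\left(\frac2{u-\mu-v}+\frac1{\mu-v}\right),\qquad \theta=\frac{3}{(1-q)(e^{\beta\eta}-1)}. \tag{3}$$

The quantity $q$ increases with $v$ and equals 1 at $v=E_b/2$, so $q<1$. At $T=0$ we have $\theta=0$.

Forces along the first axis enter through Peierls phases $A_\sigma(t)$, with $\dot A_\sigma=\Delta_\sigma$. The rank-2 field is $\Delta_\uparrow-\Delta_\downarrow$. The phases are arbitrary piecewise smooth functions and may jump, which describes pulses. Call the resulting Hamiltonian $H(t)$. In the box it is gauge equivalent to $H_0+\sum_\sigma\Delta_\sigma X_\sigma$, where $X_\sigma=\sum_xx_1n_{x\sigma}$ and $x_1$ is measured from the center.

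Let $F(H)=-T\ln\mathrm{Tr}\,e^{-\beta H}$. For any initial state of finite energy, the excess free energy is

$$\mathcal E(t)=\langle H(t)\rangle_t-TS-F(H_0)=\mathcal E(0)+W(t). \tag{4}$$

Here $S$ is the conserved von Neumann entropy and $W$ is the work done by the fields. The Gibbs state of $H_0$ has $\mathcal E(0)=0$.

Call a function $\Phi(n)$ of the total occupations *admissible* if adding one atom anywhere changes it by at most $\delta$. It need not be local. Every admissible function obeys

$$\langle\Phi\rangle_t\le\mathcal E(t)+\langle\Phi\rangle_\Phi , \tag{5}$$

where $\langle\cdot\rangle_\Phi$ is the Gibbs average for $H_0-\Phi$. Indeed,

$$\langle H(t)-\Phi\rangle_t-TS\ \ge\ F(H(t)-\Phi)\ \ge\ F(H_0-\Phi)\ \ge\ F(H_0)-\langle\Phi\rangle_\Phi .$$

The outer inequalities are the Gibbs variational principle. The middle one holds because the phases multiply positive terms in the hopping expansion of the partition function. We work at $T>0$ below. The zero-temperature bounds follow by taking $T\to0$ at fixed $L$.

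We first control the equilibrium averages in Eq. (5), for all admissible $\Phi$ at once. This step works on any finite graph with at most $z$ neighbors per site. The resummation of histories around a given curve goes back to Ref. [8], and our use of Hölder's inequality and of winding numbers follows Ref. [9]. The additional difficulty is that any number of spinful bosons can share a site.

Write $H_0-\Phi=K+D$ with $D$ diagonal. Expanding $Z=\mathrm{Tr}\,e^{-\beta(K+D)}$ in powers of $K$ gives a probability distribution on periodic histories $n_{x\sigma}(\tau)$. On an occupied site, draw $p_x=n_x-1$ lines directed upward in $\tau$. On an empty site, draw one line directed downward.

At a hop $x\to y$, one line flows into the hop at $x$. If $n_x\ge2$ beforehand, it is one of the $p_x$ upward lines, chosen uniformly at random. Otherwise it is the downward line of the new hole. One line flows out at $y$, either the downward line of the hole being filled or a new upward line. At $\tau=\beta\equiv0$, reconnect the upward lines on each site by a uniformly random permutation, as in Feynman's cycle representation [11].

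The lines now form closed directed curves. Each line present at $\tau=0$ is called a *root*, and represents one excess atom or one hole. The *shape* $\gamma$ of a rooted curve lists its sites, directions and durations, starting from the root. Let $r$ be its number of hops, $r_+$ its number of upward segments between hops, and $\ell_\pm$ its total upward and downward lengths. Set

$$\nu(\gamma)=t_1^{\,r}\,2^{r_+}e^{-a_+\ell_+-a_-\ell_-},\qquad a_+=u-\mu-v+\eta,\quad a_-=\mu-v+\eta. \tag{6}$$

*For every $k$, the expected number of ordered $k$-tuples of roots on distinct curves with shapes $\gamma_1,\dots,\gamma_k$ has density at most $\prod_i\nu(\gamma_i)$ with respect to the hop times.*

To prove this, fix the shapes and call their lines and hops marked. Let $j_x(\tau)$ count the marked upward lines on $x$, and let $Y(\tau)$ be the set of marked holes. Write $(p)_j=p(p-1)\cdots(p-j+1)$, with $(p)_0=1$.

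In a given history, the marked lines at $\tau=0$ can be chosen in $\prod_x(p_x)_{j_x}$ ways. This cancels the probability of the required reconnection. What remains is a factor $1/p$ for each marked departure of an upward line and $(p-j)/p$ for each unmarked one.

Multiply the factor of every hop by $w_{\rm before}/w_{\rm after}$, where $w=\prod_x\sqrt{(p_x)_{j_x}}$. These ratios cancel around the time circle. A change between $p$ and $p-1$ upward lines, in either direction, now carries $p^{-1/2}$ if it is marked and $\sqrt{(p-j)/p}$ if it is not.

Summing over all unmarked hops gives the density

$$Z^{-1}\,\mathrm{Tr}\left[e^{-s_fG_f}M_f\cdots e^{-s_1G_1}M_1e^{-s_0G_0}\right],\qquad \sum_is_i=\beta , \tag{7}$$

where $M_1,\dots,M_f$ are the marked hops in time order. Each $G_i$ is self-adjoint. It is $K+D$ restricted to $n_x=0$ on $Y$ and to $n_x\ge j_x+1$ wherever $j_x>0$. On the latter sites, an annihilator acting on $n$ atoms is multiplied by $\sqrt{(n-1-j)/(n-1)}$, and the creator is its adjoint.

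At fixed initial occupations, $\sum_\sigma b^\dagger_{y\sigma}b_{x\sigma}$ has norm at most $\sqrt{n_x(n_y+1)}$. Thus $\|M_i\|$ is at most $t_1$ times a factor $\sqrt{(p+1)/p}\le\sqrt2$ for each upward segment that begins or ends at that hop. This produces the prefactor in Eq. (6).

To bound a given $G$, define an isometry $\iota$ that fills each site of $Y$ with one $\uparrow$ atom and moves $j_x$ atoms from each site $x$ into auxiliary spins. On a site with $n$ atoms and $j>0$,

$$\iota|\psi\rangle=\frac1{\sqrt{(n)_j}}\sum_{\sigma_1,\dots,\sigma_j}b_{\sigma_1}\cdots b_{\sigma_j}|\psi\rangle\otimes|\sigma_1\cdots\sigma_j\rangle .$$

Let $G'=\iota^\dagger[(K+D)\otimes1]\iota$ and $j_{\rm tot}=\sum_xj_x$. For $n\ge j+2$ we have $b_\sigma\iota=\sqrt{(n-j)/n}\;\iota b_\sigma$. Since $(n-1-j)/(n-1)\le(n-j)/n$, every off-diagonal element of $-G$ lies between zero and the corresponding element of $-G'$.

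Removing an atom from a multiply occupied site lowers $D$ by at least $u-\mu-\delta$. Filling a hole lowers it by at least $\mu-\delta$. Every diagonal element of $G$ therefore exceeds that of $G'$ by at least $(u-\mu-\delta)j_{\rm tot}+(\mu-\delta)|Y|$.

Compression cannot increase a partition function, so $\mathrm{Tr}\,e^{-\beta G'}\le2^{j_{\rm tot}}Z$. Comparing the hopping expansions of $G$ and $G'$ term by term gives

$$\mathrm{Tr}\,e^{-\beta G}\le Z\,e^{-\beta(a_+j_{\rm tot}+a_-|Y|)}. \tag{8}$$

The trace Hölder inequality bounds Eq. (7) by $Z^{-1}\prod_i\|M_i\|\prod_i(\mathrm{Tr}\,e^{-\beta G_i})^{s_i/\beta}$. Inserting Eq. (8) cancels $Z$ and proves the statement.

Next we sum over shapes. Call a curve *short* if $\ell_++\ell_-<\beta$ and *long* otherwise. Fix a closed spatial walk of $r$ steps, sum over the directions, and integrate freely over the duration preceding each hop. The last duration is fixed by the winding number $\omega$ around the time circle, and we drop its exponential.

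Short curves have $\omega=0$ and $r\ge2$, and their total weight is at most $(q/z)^r$. Long curves have $\ell_++\ell_-\ge\beta\max(1,|\omega|)$. Extracting $e^{-\eta(\ell_++\ell_-)}$ and summing over $\omega$ bounds their weight by $3(q/z)^r/(e^{\beta\eta}-1)$. For $r\ge1$, at most $z^{r-1}$ closed walks start from a site. The expected numbers of roots on any site thus obey

$$\mathcal N_{{\rm short},r}\le q^r/z,\qquad \mathcal N_{\rm long}\le\theta . \tag{9}$$

Short curves describe bound pairs. A *flow* $E$ is an antisymmetric integer function on directed bonds, and $(\partial E)_x$ denotes its net inflow at $x$. A short curve through $\tau=0$ stays within $|\tau|<\beta/2$. Its part at negative times consists of arcs running from holes to excess atoms. The hops on these arcs define a flow $E^\gamma$ with

$$(\partial E^\gamma)_x=\text{signed number of roots of }\gamma\text{ at }x,\qquad \sum_b|E^\gamma_b|\le r. \tag{10}$$

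We can now prove the drag bound. The mismatch studied in Ref. [5] is $X_r=X_\uparrow+X_\downarrow=\sum_xx_1(n_x-1)$.

*In the open box, for every initial state, every drive and every time,*

$$\boxed{\ \langle|X_r|\rangle_t\le\frac{L}{2\delta}\,\mathcal E(t)+\varepsilon V+\frac\theta2LV,\qquad \varepsilon=\frac{q^2}{2z(1-q^2)^2}.\ } \tag{11}$$

The function $\Phi=2\delta|X_r|/L$ is admissible. In its Gibbs ensemble, a long root contributes at most $L/2$ to $|X_r|$. By Eq. (10), a short curve contributes the net displacement of its negative-time hops. This is minus the net displacement of its other hops, so its modulus is at most $r/2$, or $r/4$ per root. The box is bipartite, so $r$ is even, and $\sum_{r\ \rm even}rq^r/(4z)=\varepsilon$. Equations (5) and (9) now give Eq. (11).

The protocol of Ref. [5] starts from the ground state with $N_\uparrow=N_\downarrow=V/2$. To estimate its excess energy, set $h=0$ and $\Phi=0$ and let $T\to0$. Only long curves contribute to $N-V$, so every ground state of $H_0$ has unit filling. The same holds for half of the lattice. The mean occupation of each site in this limiting ensemble is at most $\bar n=1+q^2/[z(1-q)]$.

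The kinetic energy of a bond is bounded in modulus by $t_1(n_x+n_y)$. Cutting the box in half therefore raises the ground energy by at most $2\bar nt_1L^{d-1}$. A half-box ground state times its spin-flipped mirror image is a balanced trial state with no kinetic energy across the cut. Hence $\mathcal E(0)\le2\bar nt_1L^{d-1}$. On a torus the bound is twice as large.

Now switch on a constant $\Delta_\uparrow$ and keep $\Delta_\downarrow=0$. The balanced ground state is unique by the Perron–Frobenius theorem, so $\langle X_\sigma\rangle_0=0$ by reflection symmetry. Energy conservation gives $W=-\Delta_\uparrow\langle X_\uparrow\rangle_t$, and Eq. (11) yields

$$\left|1+\frac{\langle X_\downarrow\rangle_t}{\langle X_\uparrow\rangle_t}\right|\le\frac{|\Delta_\uparrow|L}{2\delta}+\left(\varepsilon+\frac{\bar nt_1}{\delta}\right)\frac{V}{|\langle X_\uparrow\rangle_t|}. \tag{12}$$

The last term is negligible once the driven cloud has moved by many lattice spacings. The first is the voltage across the sample divided by $2\delta$, which may be any number below $E_b$. The drag thus becomes perfect at weak bias with the interaction held fixed.

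Large displacements do occur at weak bias. Take $U_{\uparrow\downarrow}=U$, where the ground energy does not depend on the spin content [12]. Put a $\uparrow$ ground state in the left half of the box and a $\downarrow$ ground state in the right half. This trial state has $\langle X_\uparrow\rangle=-LV/8$ and $\mathcal E\le2\bar nt_1L^{d-1}$.

For $\Delta_\uparrow=32\bar nt_1/L^2$, the variational principle then shows that the balanced ground state of $H_0+\Delta_\uparrow X_\uparrow$ has $\langle X_\uparrow\rangle\le-LV/16$ and $\mathcal E=O(t_1L^{d-1})$. It is nondegenerate, so a sufficiently slow ramp reaches it. By Eq. (11), its drag ratio is $-1+O(1/L)$ at fixed $U/t_1$.

The coefficient of $\mathcal E$ in Eq. (11) is optimal as $t_1/u\to0$. Take $h=T=0$ and a singly occupied Fock state. Move a slab of $sV$ atoms from one end onto the other, with spins chosen so that each doubly occupied site costs $u$. Then $X_r=s(1-s)LV$ and $\mathcal E\le(su+zt_1)V$. For $s\approx\sqrt{t_1/u}$ and large $L$, no coefficient below $(1-o(1))L/u$ is possible.

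We next turn to currents on a torus. A single unbound charge can now circulate indefinitely, so the transported charge is no longer limited by the work. The rate of transport still is. Let $J=J_\uparrow+J_\downarrow$ be the total current along the first axis, summed over bonds, and let $C$ denote constants depending only on $d$.

*Suppose that $q\le\frac12(2e^2z)^{-20}$. For any initial state, drive and duration $t_f$, put $\xi=\theta+\sup_{t\le t_f}\mathcal E(t)/(\delta V)$. Then, for every integer $R$ with $20\le R\le L/20$,*

$$\boxed{\ \frac1V\left|\int_0^{t_f}\langle J\rangle_t\,dt\right|\le Cq^2+C(1+t_1t_f)\,R^{d+1}\left(\xi+2^{-R}\right).\ } \tag{13}$$

Kohn argued that an insulator on a ring behaves as if its center of mass were single valued [13]. We construct such a coordinate using minimum-weight decoding [14] and the cluster counting used to analyze it [15]. Write $|E|=\sum_b|E_b|$, and let $P(E)$ be the sum of $E$ over the bonds pointing along the first axis. Define

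$$\Psi_\pm(n)=\min_E\Big\{|E|\pm\tfrac12P(E)+R\sum_x|n_x-1-(\partial E)_x|\Big\},\qquad \mathcal P=\Psi_+-\Psi_- . \tag{14}$$

We call the first two terms the bond cost and the last the penalty. Both $\Psi_\pm$ are nonnegative. They change by at most $3/2$ under a hop and by at most $R$ when an atom is added.

Let $B_x$ be the cube of radius $9R$ about $x$. Call $x$ *regular* for $n$ if some flow $E^0$ satisfies $\partial E^0=n-1$ on $B_x$ and

$$m(Q)\le|Q|/20\quad\text{for all connected }Q\subset B_x\text{ with }|Q|\ge R. \tag{15}$$

Here $m(Q)$ is the sum of $|E^0_b|$ over bonds with an end in $Q$. Regularity depends only on the occupations in $B_x$. Enlarging a smaller connected set shows that it has $m(Q)\le R/20$.

*If $x$ is regular for $n$, and $n'$ arises from one hop to or from $x$, then $\mathcal P(n')-\mathcal P(n)$ equals the displacement of that hop along the first axis.*

To see this, use $E^0$ as a reference flow for $n$, and $E^0$ plus the hop as a reference for $n'$. Let $E$ be a minimizer in Eq. (14), for either sign and either configuration. Decompose its difference from the reference into unit *strands*. These are simple cycles and source-to-sink paths, all following the direction of the difference.

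Consider subtracting from $E$ some strands, or a piece of one, of total length $l$ inside a connected set $Q\subset B_x$. At most $m(Q)+1$ of these unit steps increase $|E|$, and each of those costs at most $3/2$. Every other step saves at least $1/2$. The bond cost therefore falls by at least

$$l/2-2[m(Q)+1]. \tag{16}$$

For a connected piece of length at most $8R$, Eq. (15) gives $m(Q)+1\le R/2$. Removing a piece of length $8R$ would save at least $3R$ and add at most $2R$ to the penalty, contradicting minimality. So every strand that comes within distance $R$ of $x$ is shorter than $8R$ and lies in $B_x$.

Such a strand cannot be an open path, because removing it would lower the penalty by $2R$ and raise the bond cost by at most $R$. Hence $E$ pays no penalty within distance $R$ of $x$. By Eq. (16), any collection of its cycles in a connected $Q\subset B_x$ has total length at most $4[m(Q)+1]$.

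Now take minimizers $E^1$ for $\Psi_+(n)$ and $E^2$ for $\Psi_-(n')$. Grow a set $Q$ from the two ends of the hop. Add, one at a time, any bond carrying $E^0$ or any cycle of either decomposition that touches $Q$. While $|Q|<R$, each addition stays in $B_x$, and after it

$$|Q|\le2+m(Q)+8[m(Q)+1].$$

If $|Q|$ reached $R\ge20$, Eq. (15) would give $|Q|\le10+0.45|Q|$, which is impossible. The growth therefore stops with $|Q|<R$. Neither minimizer then has flow across the boundary of $Q$ or pays a penalty inside it.

Exchanging the parts $E^1_Q$ and $E^2_Q$ inside $Q$ gives trial flows for $\Psi_+(n')$ and $\Psi_-(n)$. Consequently,

$$\mathcal P(n')-\mathcal P(n)\le P(E^2_Q)-P(E^1_Q)=\sum_{y\in Q}y_1(n'_y-n_y).$$

The equality holds because $Q$ does not wrap around the torus. Repeating the argument with the signs interchanged gives the reverse inequality and proves the statement.

Let $K_{yx}$ be the term of $H(t)$ that moves an atom from $x$ to $y$. Then

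$$J-i[H(t),\mathcal P]=-i\sum_{x\to y}K_{yx}\,g_{yx}(n),\qquad g_{yx}=(y-x)_1-\mathcal P(n')+\mathcal P(n).$$

We have $|g_{yx}|\le4$, and $g_{yx}=0$ unless $x$ is irregular both before and after the hop. Let $\chi_x$ indicate that $x$ is irregular. The Cauchy–Schwarz inequality bounds the expectation of each term by $2t_1\langle\chi_x(n_x+n_y)\rangle_t$. Therefore

$$\Big|\langle J\rangle_t-\frac{d}{dt}\langle\mathcal P\rangle_t\Big|\le4zt_1\langle\Xi\rangle_t,\qquad \Xi=\sum_x\big[R\chi_x+(n_x-R)_+\big]. \tag{17}$$

It remains to bound $\Xi$ and $\Psi=\max(\Psi_+,\Psi_-)\ge|\mathcal P|$. In any admissible Gibbs ensemble, choose $E^0=\sum E^\gamma$, summed over the short curves through $\tau=0$. Then $m(Q)$ is at most the total number of hops of those curves that visit $Q$.

For any $g\ge0$, expanding the product over these curves and using the $k$-curve bound gives

$$\Big\langle\prod_\gamma[1+g(\gamma)]\Big\rangle_\Phi\le\exp\int g\,d\nu .$$

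Take $g=(2q)^{-r}$ on short curves visiting $Q$ and zero otherwise. At most $rz^{r-1}$ closed $r$-step walks visit a given site, so

$$\big\langle(2q)^{-m(Q)}\big\rangle_\Phi\le\exp\Big(\frac{|Q|}z\sum_{r\ge2}r2^{-r}\Big)\le e^{|Q|}. \tag{18}$$

By Markov's inequality and the assumption on $q$, a given $Q$ violates Eq. (15) with probability at most $(2ez)^{-|Q|}$. At most $(ez)^s$ connected sets of $s$ sites contain a given site. Also, $\partial E^0=n-1$ on $B_x$ unless that cube contains a long root. It follows that

$$\langle\chi_x\rangle_\Phi\le|B_x|\,(\theta+2^{1-R}).$$

Moreover, $n_x-1$ is at most $m(\{x\})$ plus the number of long roots at $x$. Equation (18) then gives $\langle(n_x-R)_+\rangle_\Phi\le\theta+C2^{-R}$. Using $E^0$ as a trial flow gives $\langle\Psi\rangle_\Phi\le V(Cq^2+R\theta)$.

Both $\delta\,\Xi/(R|B_x|+1)$ and $\delta\,\Psi/R$ are admissible. Equation (5) therefore yields, for all $t\le t_f$,

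$$\langle\Xi\rangle_t\le CVR^{d+1}(\xi+2^{-R}),\qquad \langle\Psi\rangle_t\le V(Cq^2+R\xi).$$

Integrating Eq. (17) completes the proof of Eq. (13).

For small $\xi$ and large $L$, choose $R=\lceil\log_2(1/\xi)\rceil$. The time-averaged currents per site then satisfy

$$|\bar j_\uparrow+\bar j_\downarrow|\le Ct_1\,\xi\ln^{d+1}(1/\xi)+C/t_f . \tag{19}$$

Apply this to the Josephson protocol of Ref. [5], in which a pulse imprints a phase $\phi$ per bond on the $\uparrow$ atoms. The balanced ground state is real and carries no current, so $W\le2t_1V(1-\cos\phi)\le t_1\phi^2V$. We may thus use $\xi=t_1\phi^2/\delta+O(1/L)$.

The pulse starts a dipole current linear in $\phi$, while the long-time total current in a large system is $O(\phi^2|\ln\phi|^{d+1})$. Whatever part of the $\uparrow$ current persists at linear order is cancelled exactly by the $\downarrow$ current. For an initial Gibbs state, $\xi$ acquires the activated term $\theta\sim e^{-\eta/T}$.

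These predictions can be tested with number-resolved images. Equation (11) bounds the mean of $|X_r|$, so it constrains individual images as well as their average. In one dimension it requires $u>11.66\,t_1$. This includes the value $U_{\uparrow\downarrow}=U/2=20t_1$ used for Bloch oscillations in Ref. [5], but not the value $10t_1$ used for the drag trajectories there. At the former value, taking $T=0$, $\delta=2t_1$ and $\eta\to0$ gives $q=46/63$, and

$$\langle|X_r|\rangle_t/L\le\mathcal E(t)/(4t_1)+0.62 .$$

The same images also count broken dipoles. Pair as many holes as possible with excess atoms at distance at most $R$, and let $N_{\rm free}$ be the number of holes and excess atoms left over. Then $\delta N_{\rm free}$ is admissible. A short curve with $r\le R$ pairs all of its own roots within that distance. For every $q<1$ and integer $R\ge1$, Eqs. (5) and (9) give

$$\langle N_{\rm free}\rangle_t\le\frac{\mathcal E(t)}\delta+V\left[\theta+\frac{q^{R+1}}{z(1-q)}\right]. \tag{20}$$

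To summarize, the locking found numerically in Ref. [5] holds over a finite range of interactions, in any dimension and for unlimited times. Two limitations remain. The threshold for the torus bound is independent of the volume but far from realistic values. We have also not proved that the dipole current itself persists, which is a question about phase coherence in the spin sector.
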